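\documentclass[11pt]{amsart}

\usepackage{amssymb}

\evensidemargin\oddsidemargin

\newtheorem*{Theo}{Theorem}
\newtheorem*{Coro}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemm}{Lemma}
\theoremstyle{remark}
\newtheorem*{Rq}{Remark}

\newcommand{\rl}{\mathbb{R}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TP}{{\rm TP}}
\newcommand{\STP}{{\rm STP}}
\newcommand{\SR}{{\rm SR}}
\newcommand{\PD}{{\rm PD}}

\begin{document}

\title[Cauchy kernels and a problem of Kwong]{Total positivity of Cauchy kernels and a problem of Kwong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, for every $n$, all values of $t>-2$ for which the kernel $1/(x^2+txy+y^2)$ is totally positive of order $n$, and all those for which it is positive definite of order $n$. The two properties end at the same threshold $t_n$, and $2-t_n$ is the largest real zero of the polynomial counting $n\times n$ alternating sign matrices by their negative entries. This solves a problem on matrix equations going back to Kwong, and gives the exact range of Zhan's norm inequality in each dimension. We also prove two conjectures of Simon on band matrices of Chebyshev polynomials, and deduce a Schur positivity property of the Izergin-Korepin determinant.
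\end{abstract}

\maketitle

\section{Introduction}

The minors of order $m$ of a real kernel $K$ on $(0,\infty)^2$ are the determinants $\det[K(x_i,y_j)]$ with $x_1<\dots<x_m$ and $y_1<\dots<y_m$. Following \cite{K}, we write $K\in\TP_n$ (totally positive) when all minors of order at most $n$ are non-negative, $K\in\STP_n$ when they are positive, and $K\in\SR_n$ (sign-regular) when no two minors of the same order $m\le n$ have opposite signs. For a symmetric kernel, we write $K\in\PD_n$ when all matrices $[K(x_i,x_j)]_{1\le i,j\le n}$ are positive semidefinite. The theorems of Schoenberg and Bochner describe the convolution kernels which are $\TP_n$, respectively $\PD_n$, for all $n$. They do not tell at which order a given kernel fails. This paper answers both questions for
$$K_t(x,y)\;=\;\frac{1}{x^2+txy+y^2},\qquad t>-2.$$

The positive definiteness of $K_t$ was investigated by Kwong \cite{Kw}, because it governs the positivity of the solution $X$ to the matrix equation
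\begin{equation}\label{Lyap}
A^2X+tAXA+XA^2\;=\;B.
\end{equation}
He proved that $K_t\in\PD_n$ for all $n$ when $t\le 2$, and that one can go up to $t=8$ for $n=3$ and up to $t=4$ for $n=4$. Bhatia and Parthasarathy \cite{BP} showed that no $t>2$ is admissible for all $n$. The same matrices underlie a norm inequality of Zhan \cite{Z}; see also \cite{CMS} and Chapter 5 in \cite{Bh}. By Kwong's problem we mean the determination of the admissible $t$ for a given $n$. To our knowledge, it has remained open for general $n$.

The total positivity of $K_t$ was investigated by Simon \cite{S1} for $t=2\cos(\pi\alpha)$ with $\alpha\in[0,1)$. He showed that the kernel is $\STP_n$ for all $n$ if $\alpha=0$ or $1/\alpha$ is an integer, and that
\begin{equation}\label{nec}
K_t\in\SR_n\;\Rightarrow\;\alpha\in\{1/2,\dots,1/n\}\ \text{ or }\ \alpha<1/n.
\end{equation}
He conjectured that $\alpha<1/n$ implies $K_t\in\STP_n$, and proposed three stronger combinatorial conjectures. In \cite{S2} he obtained the $\TP_n$ property from a factorization of stable laws, leaving aside the strictness and the combinatorial statements. Neither paper treats $t>2$.

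Let $\mathcal A_n$ be the set of $n\times n$ alternating sign matrices, that is, matrices with entries in $\{0,\pm1\}$ whose non-zero entries read $1,-1,\dots,1$ along each row and each column. Let $\mu(M)$ be the number of $-1$s in $M$, and consider the $x$-enumeration of \cite{MRR,Ku}:
$$A_n(x)\;=\;\sum_{M\in\mathcal A_n}x^{\mu(M)}.$$
For $Y=(y_1,\dots,y_n)$, set $V_Y=\prod_{i<j}(y_j-y_i)$ and define $c_j$, $j\in\mathbb Z$, by $\prod_{j}(z+y_j)=\sum_j c_jz^j$. With $U_k=\sin(k\pi\alpha)/\sin(\pi\alpha)$, introduce the matrix
$$B_{\alpha,n}(Y)\;=\;\Big[\sum_{j=i}^n c_j\,c_{k-j}\,U_{2j-k}\Big]_{1\le i\le n,\ 1\le k\le 2n-1}.$$

\begin{Theo}
{\em (a)} For every $n\ge3$, the polynomial $A_n$ has a real zero. Let $2-t_n$ be the largest one. Then, for every $t\ge2$,
$$K_t\in\STP_n\;\Leftrightarrow\;K_t\in\SR_n\;\Leftrightarrow\;K_t\in\PD_n\;\Leftrightarrow\;t\le t_n.$$

\noindent
{\em (b)} One has $t_n>2\cosh(\pi/n)$ for every $n\ge 3$, and $t_n=2+\pi^2n^{-2}+O(n^{-8/3})$.

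\smallskip\noindent
{\em (c)} Let $n\ge2$, $0<\alpha<1/n$, $t=2\cos(\pi\alpha)$ and $Y\in(0,\infty)^n$. All minors of $B_{\alpha,n}(Y)$ are non-negative, and those of order $n$ are positive. The symmetric polynomial in $X=(x_1,\dots,x_n)$
$$Z_n(X,Y)\;=\;\frac{\prod_{i,j}(x_i^2+tx_iy_j+y_j^2)}{V_X\,V_Y}\;\det[K_t(x_i,y_j)]$$
is a linear combination of the Schur functions $s_\lambda(X)$ with $\lambda_1\le n-1$, in which every coefficient is positive.
\end{Theo}

The first $x$-enumerations are $A_3=x+6$, $A_4=2(x+2)(x+6)$,
$$A_5=(x+2)(x^3+12x^2+70x+60),\qquad A_6=2(x^3+12x^2+70x+60)(x^3+6x^2+13x+6).$$
Thus Kwong's constants $t_3=8$ and $t_4=4$ are followed by $t_5=3.020\ldots$ and $t_6=2.621\ldots$ Part (c) with $Y=(1,\dots,1)$ proves Conjectures 2 and 3 of \cite{S1}. The polynomial $Z_n$ is the partition function of the six-vertex model with domain wall boundary conditions, whose weights are here not real. Together with (\ref{nec}), the theorem gives the complete picture.

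\begin{Coro}
Let $n\ge3$ and $t>-2$.

\noindent
{\em (a)} The properties $K_t\in\STP_n$, $K_t\in\TP_n$ and $K_t\in\SR_n$ are each equivalent to
$$t\;\in\;\{2\cos(\pi/k),\ 2\le k\le n-1\}\;\cup\;[2\cos(\pi/n),\,t_n].$$

\noindent
{\em (b)} Each of the following statements on $n\times n$ matrices is equivalent to $t\le t_n$.
\begin{itemize}
\item[(i)] For all positive definite $A$ and positive semidefinite $B$, the solution to {\em (\ref{Lyap})} is positive semidefinite.
\item[(ii)] For all positive definite $A$, all $X$ and all unitarily invariant norms,
$$(2+t)\,\|AXA\|\;\le\;\|A^2X+tAXA+XA^2\|.$$
\end{itemize}
\end{Coro}

The main point of the theorem is that a single Hankel matrix, formed on the diagonal $x=y$, controls all the minors of $K_t$ when $t\ge 2$. As in \cite{S1}, we work with the derivative determinant and its expansion over $\mathcal A_n$. For $t>2$ this expansion has alternating signs, and we do not estimate it. Instead we increase $t$ until the determinant acquires a double zero, and we show that this zero must lie on the diagonal. An area comparison excludes the points far from the diagonal, and a Fourier inequality excludes the others. This is done in Section 2. Parts (b) and (c) are proved in Sections 3 and 4. Section 5 lists some remaining problems, and Section 6 contains the proof of the corollary.

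\section{Proof of part {\rm (a)}}

\subsection{The derivative determinant}
In this section and the next, $t=2\cosh a$ with $a\ge0$. We have $K_t(e^u,e^v)=e^{-u-v}f_t(u-v)$, where $f_t(u)=1/(2\cosh u+t)$. Hence we may replace $K_t$ by $f_t(u-v)$ in all four properties. For $a>0$ we will use the classical representations
\begin{equation}\label{rep}
f_t(u)\;=\;\frac{1}{4\sinh a}\Big(\tanh\frac{u+a}{2}-\tanh\frac{u-a}{2}\Big)\;=\;\frac{a}{2\sinh a}\int_\rl e^{\ii us}\,w_a(s)\,ds,
\end{equation}
with
$$w(s)=\frac{s}{\sinh (\pi s)}\qquad\text{and}\qquad w_a(s)=\frac{\sin (as)}{as}\,w(s).$$
The second one extends to $a=0$, with $w_0=w$. Set
$$\tau_n(t,u)\;=\;\det\big[(-1)^jf_t^{(i+j)}(u)\big]_{0\le i,j\le n-1},$$
an even function of $u$. The confluent Izergin-Korepin formula, in the form given in Section 3.4 of \cite{S1}, reads in these variables
\begin{equation}\label{IK}
\tau_n=\Big(\prod_{k<n}k!\Big)^2f_t^{\,n(n+1)/2}\,S_n,\qquad S_n=\sum_{M\in\mathcal A_n}\eta^{\mu(M)}\rho^{\,2I(M)-\mu(M)-n(n-1)/2}.
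\end{equation}
Here $I(M)=\sum_{i<k,\,l<j}M_{ij}M_{kl}$ and
$$\eta=(4-t^2)f_t(u),\qquad \rho=\frac{\cosh((u+a)/2)}{\cosh((u-a)/2)}\cdot$$
The formula is stated in \cite{S1} for $a=\ii\pi\alpha$, and both sides are analytic in $|\Im a|<\pi$. Observe that $S_n$ extends continuously to $(t,u)\in[2,\infty)\times[-\infty,\infty]$. It is positive when $t=2$ or $u=\pm\infty$, because then $\eta=0$. With $\sigma=\rho+\rho^{-1}=t+\eta$, we have
\begin{equation}\label{small}
S_1=1,\qquad S_2=\sigma\ge2,\qquad S_3=\sigma^3-\sigma+\eta=\sigma^3-t\ge8-t.
\end{equation}

At $u=0$ one has $S_n=A_n(2-t)$, and the matrix $H_n(t)=[(-1)^jf_t^{(i+j)}(0)]_{0\le i,j<n}$ is symmetric. By (\ref{rep}), its Hermitian form is equivalent to
\begin{equation}\label{form}
q\;\mapsto\;\int_\rl|q|^2\,w_a\qquad\text{on the polynomials of degree at most } n-1.
\end{equation}
In particular $H_n(2)$ is positive definite. We take as a definition
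$$t_n\;=\;2\cosh a_n\;=\;\inf\{t\ge2,\ H_n(t)\text{ is not positive definite}\}.$$
This sequence is non-increasing, with $t_1=t_2=\infty$ and $t_3=8$. For $n\ge3$, the matrix $H_n(t_n)$ is positive semidefinite and singular, whereas $A_n>0$ on $(2-t_n,\infty)$. So $2-t_n$ is indeed the largest real zero of $A_n$.

\begin{Prop}\label{PD}
If $t\ge 2$ and $K_t\in\PD_n$, then $t\le t_n$.
\end{Prop}

\begin{proof}
Let $2\le t'<t$. In a complex neighbourhood of zero we have the uniformly convergent expansion
$$f_{t'}\;=\;\sum_{k\ge1}(t-t')^{k-1}f_t^k.$$
By Schur's product theorem, each kernel $f_t^k(u-v)$ is $\PD_n$. Taking divided differences, we see that each matrix $[(-1)^j(f_t^k)^{(i+j)}(0)]_{0\le i,j<n}$ is positive semidefinite. It is positive definite for large $k$, since $(f_t(u/\sqrt k)/f_t(0))^k$ converges to the Gaussian function $e^{-u^2/(2+t)}$, locally uniformly in $\mathbb C$. Hence $H_n(t')$ is positive definite for every $t'\in[2,t)$.
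\end{proof}

For the converse we need a slight extension of Karlin's criterion (Theorem 2.2.6 in \cite{K}), with the usual proof.

\begin{Lemm}\label{ETP}
Fix $t\ge 2$ and $n\ge2$. If $\tau_1,\dots,\tau_{n-1}$ are positive and $\tau_n$ is non-negative on $\rl$, then $K_t\in\STP_n$.
\end{Lemm}

\begin{proof}
Let $\varphi_1,\dots,\varphi_m$, $m\ge2$, be real analytic on $\rl$, with Wronskians $W_k=W(\varphi_1,\dots,\varphi_k)$. Suppose that $W_k>0$ for $k<m$, and that $W_m\ge0$ is not identically zero. Then $\det[\varphi_j(u_i)]>0$ for $u_1<\dots<u_m$. Indeed, with $\chi_j=(\varphi_{j+1}/\varphi_1)'$, this follows by induction from $W_k=\varphi_1^k\,W(\chi_1,\dots,\chi_{k-1})$ and
$$\det[\varphi_j(u_i)]\;=\;\prod_{i=1}^m\varphi_1(u_i)\int_{u_1}^{u_2}\!\!\cdots\!\int_{u_{m-1}}^{u_m}\det[\chi_j(\xi_i)]\,d\xi.$$
Apply this to $\varphi_j(u)=\partial_v^{j-1}f_t(u-v)$, for which $W_k=\tau_k(t,u-v)$, recalling that $\tau_n>0$ near infinity. We find that the functions $v\mapsto f_t(u_i-v)$ have positive Wronskians up to order $n$. A second application completes the proof.
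\end{proof}

\subsection{Three estimates}
The orthonormal polynomials $p_0,p_1,\dots$ for the weight $w$ are Meixner-Pollaczek polynomials; see Section 9.7 in \cite{KLS}. They satisfy
$$s\,p_k\;=\;b_{k+1}p_{k+1}+b_kp_{k-1},\qquad b_k=\tfrac12\sqrt{k(k+1)}.$$
Let $J_N$ be the $N\times N$ Jacobi matrix with zero diagonal and off-diagonal entries $b_1,\dots,b_{N-1}$. Its largest eigenvalue $z_N$ is also its norm, so that
\begin{equation}\label{Markov}
\int_\rl s^2|q|^2\,w\;\le\;z_N^2\int_\rl|q|^2\,w\qquad\text{whenever }\deg q\le N-2.
\end{equation}

\begin{Lemm}\label{zeros}
One has $z_N<N-1$ for $N\ge2$, and $z_N<N-9/4$ for $N\ge7$.
\end{Lemm}

\begin{proof}
The matrix $z-J_N$ is congruent to the tridiagonal matrix with diagonal $(2z/k)_{1\le k\le N}$ and off-diagonal entries $-1$. Hence $z>z_N$ as soon as all the pivots
$$d_0=\frac{2z}{N},\qquad d_j=\frac{2z}{N-j}-\frac1{d_{j-1}}\quad(1\le j\le N-1)$$
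are positive. If $d_j\ge1$ and $z\ge N-j-1$, then all later pivots are at least $1$. For $z=N-1$ this applies with $j=0$.

Take now $z=N-9/4$. The pivots $d_0,d_1,d_2$ exceed $0.7$ for $N=7$, and they increase with $N$. For $N=10$ one finds $d_2=1.009\ldots$, which settles the case $N\ge10$. For $N=7,8,9$, we have $d_3>2.25-1/0.7>0.8$ and $d_4>2.7-1/0.8>1$.
\end{proof}

\begin{Lemm}\label{apriori}
For every $n\ge4$, one has $a_nz_{n+3}<2\pi$.
\end{Lemm}

\begin{proof}
By Lemma \ref{zeros}, it is enough to show that $a_n\le8\pi/(4n+3)$. We have $a_4=\log(2+\sqrt3)<1.32<8\pi/19$. Since $A_5(-1.1)<0$, we also have $a_5<\sqrt{1.1}<8\pi/23$.

For $n\ge6$, put $m=2n-1$, $\eps=8/(2m+5)$ and $a=\pi\eps$. Expanding $1/\sinh(\pi s)$ in exponentials gives
$$\int_0^\infty s^{2n-2}\,\frac{\sin (as)}{\sinh(\pi s)}\,ds\;=\;\frac{2\,(m-1)!}{\pi^m}\sum_{j=1,3,5,\dots}\Im\,(j-\ii\eps)^{-m}.$$
After multiplication by $(1+\eps^2)^{m/2}$, the sum is at most
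$$\sin(m\arctan\eps)+\sum_{j\ge3}(1.05/j)^{11}\;<\;\sin(m\arctan\eps)+10^{-4}.$$
Both $m\eps$ and $\eps^{-1}\arctan\eps$ increase with $m$, so that $3.16<11\arctan(8/27)\le m\arctan\eps<4$. The sine is therefore smaller than $-0.01$. Thus the form (\ref{form}) is negative at $q=s^{n-1}$, and $a_n\le a$.
\end{proof}

From (\ref{Markov}) and Lemma \ref{apriori} we deduce that if $n\ge4$, $0<a\le a_n$, and $q\neq0$ has degree at most $n-1$, then
\begin{equation}\label{pos}
\int_\rl(4-r^2)(1-r^2)^2\,|q(s)|^2\,w(s)\,ds\;>\;0,\qquad\text{where } r=as/\pi.
\end{equation}
The next inequality will allow us to use this.

\begin{Lemm}\label{trig}
For all $\phi\in(0,\pi)$ and $r\in\rl$, one has
$$\frac{\sin(\pi r)}{\pi r}\,\big(\sin\phi\cos(\phi r)-r\cos\phi\sin(\phi r)\big)\;\ge\;\frac{3\sin\phi-2\sin^3\phi}{72}\,(4-r^2)(1-r^2)^2.$$
\end{Lemm}

\begin{proof}
The bracket on the left equals $(1-r^2)E(r)$, where
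$$E(r)=\int_0^\phi\cos v\,\cos(rv)\,dv.$$
Notice that $E(0)=\sin\phi$ and $E(2)=\sin\phi-\frac23\sin^3\phi$, so that $E(0)>E(2)\ge\frac13\sin\phi$. The function
$$\Phi(r)\;=\;\prod_{m\ge3}\Big(1-\frac{r^2}{m^2}\Big)\;=\;\frac{4\sin(\pi r)}{\pi r(1-r^2)(4-r^2)}$$
is positive and decreasing on $[0,3)$, with $\Phi(2)=1/6$. By parity, we have to show that
\begin{equation}\label{goal}
\Phi E\ge E(2)/6\ \text{ on }[0,2]\qquad\text{and}\qquad \Phi E\le E(2)/6\ \text{ on }[2,\infty).
\end{equation}

Suppose first $r\ge5/2$, so that $|\Phi(r)|<1/18$. If $\phi\le\pi/2$, then $|E(r)|\le\sin\phi$. If $\phi>\pi/2$, then $E(r)$ differs by at most $\sin\phi$ from
$$\int_0^\pi\cos v\,\cos(rv)\,dv\;=\;\frac{r\sin(\pi r)}{1-r^2},$$
whose product with $\Phi(r)$ is non-positive. In both cases, $\Phi(r)E(r)\le\frac1{18}\sin\phi\le E(2)/6$.

To handle $[0,5/2]$, view $(1-r^2)E(r)$ as an entire function of $\zeta=r^2$, of order $1/2$. It is the characteristic function of the Sturm-Liouville problem
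$$-h''=\zeta h,\qquad h'(0)=0,\qquad h(\phi)\sin\phi+h'(\phi)\cos\phi=0.$$
Its zeros $\zeta_0<\zeta_1<\cdots$ are therefore real and simple. The eigenfunction $\cos(\sqrt{\zeta_k}\,v)$ vanishes $k$ times on $(0,\phi)$, whence $\phi\sqrt{\zeta_k}>(k-1/2)\pi$ for $k\ge1$. If $\phi\le\pi/2$, then $\zeta_0=1$ and $\sqrt{\zeta_2}>3$. If $\phi>\pi/2$, then $\zeta_1=1$ and $\sqrt{\zeta_3}>5/2$. In the latter case we also have $\zeta_0<0$, because the positive eigenfunction satisfies $h'(\phi)>0=h'(0)$.

Consequently $E$ has at most one zero in $[0,5/2]$, counted with multiplicity. This zero is not in $[0,2]$, since $E(0)$ and $E(2)$ are positive. By Hadamard's factorization, $\log E$ is a concave function of $r^2$ up to the first positive zero of $E$. Since $E(0)>E(2)$, we obtain $E\ge E(2)$ on $[0,2]$ and $E\le E(2)$ on $[2,5/2]$. This proves (\ref{goal}).
\end{proof}

A first consequence is that
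\begin{equation}\label{strict}
t_{n+1}\;<\;t_n\qquad\text{for every }n\ge2.
\end{equation}
This is clear for $n=2,3$. For $n\ge4$, take $a=a_n$ and a polynomial $q\ne0$ of degree at most $n-1$ with $\int|q|^2w_a=0$. Divide the inequality of Lemma \ref{trig} by $\phi$, let $\phi\to0$ and use (\ref{pos}). This gives $\int(1-r^2)|q|^2w_a>0$, that is $\int|sq|^2w_a<0$. So $H_{n+1}(t_n)$ is not positive semidefinite, and (\ref{strict}) follows.

\subsection{Double zeros}
The following is the key step.

\begin{Prop}\label{key}
Let $n\ge4$, $0<a\le a_n$, and let $p$ be a polynomial of degree $n-1$. The function $\psi=p(d/du)f_t$ has no zero of multiplicity at least $n+1$ on $(0,\infty)$.
\end{Prop}

\proof
Suppose that $u>0$ is such a zero.

\smallskip
{\em The case $u\ge a$.} There is a polynomial $F$ of degree exactly $n$ such that $p(d/dv)\tanh(v/2)=F(\tanh(v/2))$. Set
$$\gamma=\tanh a,\qquad g(z)=\frac{z+\gamma}{1+\gamma z},\qquad \beta=\tanh\frac{u-a}{2}\in[0,1).$$
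In the variable $z=\tanh((v-a)/2)$, the first formula in (\ref{rep}) gives $4\sinh (a)\,\psi(v)=F(g(z))-F(z)$. Our assumption means that $F$ is the Taylor polynomial of degree $n$ of $F\circ g$ at $\beta$.

Let $D$ be the open disc with centre $\beta$ and radius one. The map $g$ increases on $[-1,\infty)$, where $g(z)-z$ has the sign of $1-z^2$. Hence it sends the diameter $[\beta-1,\beta+1]$ into itself. Being a real M\"obius map, it sends $D$ injectively into $D$, and so it does not increase the Dirichlet integral:
$$\iint_D|(F\circ g)'|^2\;=\;\iint_{g(D)}|F'|^2\;\le\;\iint_D|F'|^2.$$
For $h=\sum h_k(z-\beta)^k$ one has $\iint_D|h'|^2=\pi\sum k|h_k|^2$. The above inequality thus forces all Taylor coefficients of $F\circ g$ of index greater than $n$ to vanish. This is impossible, since $F\circ g$ has a pole at $-1/\gamma$.

\smallskip
{\em The case $0<u<a$.} Put $q(s)=p(\ii s)$. By the second formula in (\ref{rep}), the function $q(s)e^{\ii us}w_a(s)$ is orthogonal to all polynomials of degree at most $n$. Testing against $\bar q$ and $s\bar q$ yields
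$$\int_\rl|q|^2\cos(us)\,w_a\,ds\;=\;\int_\rl|q|^2\,s\sin(us)\,w_a\,ds\;=\;0.$$
Set $r=as/\pi$ and $\phi=\pi u/a\in(0,\pi)$, so that $us=\phi r$. A linear combination of these two identities is
$$\int_\rl\frac{\sin(\pi r)}{\pi r}\,\big(\sin\phi\cos(\phi r)-r\cos\phi\sin(\phi r)\big)\,|q(s)|^2\,w(s)\,ds\;=\;0.$$
But this integral is positive, by Lemma \ref{trig} and (\ref{pos}).
\endproof

\subsection{End of the proof}
We show by induction on $n$ that
\begin{equation}\label{main}
\tau_n(t,u)\;>\;0\qquad\text{for all } t\in[2,t_n)\text{ and }u\in\rl.
\end{equation}
For $n\le3$ this is (\ref{small}). Let $n\ge4$ and suppose that (\ref{main}) fails. By compactness there is a smallest $t$ for which $S_n(t,\cdot)$ vanishes at some $u\in[-\infty,\infty]$, and $2<t<t_n$. The point $u$ is finite, and it is not zero because $H_n(t)$ is positive definite. We may assume $u>0$. The minimality of $t$ gives $\tau_n(t,\cdot)\ge0$, and so $\tau_n=\partial_u\tau_n=0$ at $(t,u)$.

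Consider the row vectors $L_i=(f_t^{(i+j)}(u))_{0\le j\le n-1}$. The two equalities read
$$\det(L_0,\dots,L_{n-2},L_{n-1})\;=\;\det(L_0,\dots,L_{n-2},L_n)\;=\;0.$$
By the induction hypothesis, $\tau_{n-1}(t,u)>0$. Therefore $L_0,\dots,L_{n-2}$ are linearly independent, and they annihilate a vector whose last coordinate is one. This vector is also annihilated by $L_{n-1}$ and $L_n$. Its coordinates are the coefficients of a polynomial $p$ which contradicts Proposition \ref{key}. This proves (\ref{main}).

If $2\le t\le t_n$, then $\tau_n\ge0$ by (\ref{main}) and continuity, and $\tau_k>0$ for $k<n$ by (\ref{main}) and (\ref{strict}). Lemma \ref{ETP} gives $K_t\in\STP_n$, which implies $K_t\in\SR_n$.

Suppose next that $t\ge 2$ and $K_t\in\SR_n$. Each $\tau_k$ is positive near infinity, so that $K_t$ has a positive minor of each order. Hence $K_t\in\TP_n$, and considering the principal minors gives $K_t\in\PD_n$. Finally, $K_t\in\PD_n$ implies $t\le t_n$ by Proposition \ref{PD}. \qed

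\section{Proof of part {\rm (b)}}

We locate $\pi/a_n$ among the numbers $z_N$. The product $\prod_{m\ge2}(1-r^2/m^2)$ decreases on $[0,2]$ and equals $1/2$ at $r=1$. This shows that
$$\frac{\sin(\pi r)}{\pi r}\;\ge\;\frac{1-r^2}{2}$$
for $|r|\le2$, and the inequality is obvious for $|r|>2$. By (\ref{Markov}), the form (\ref{form}) is thus positive definite whenever $az_{n+1}<\pi$. Lemma \ref{zeros} yields
$$\pi/a_n\;\le\;z_{n+1}\;<\;n,$$
which is the first assertion.

For the second one, the last $m\times m$ block of $J_n$ shows that $z_n\ge(n-m)\cos(\pi/(m+1))$. Choosing $m$ close to $n^{1/3}$, we get $z_n=n+O(n^{1/3})$. Let $(v_1,\dots,v_n)$ be a real unit eigenvector of $J_n$ for $z_n$, and set $v_0=v_{n+1}=0$. Multiply the relation $z_nv_k=b_{k-1}v_{k-1}+b_kv_{k+1}$ by $b_kv_{k+1}-b_{k-1}v_{k-1}$ and sum over $k$. The left-hand side telescopes to zero, and we obtain
$$b_n^2v_n^2\;=\;\sum_{k=1}^n(b_k^2-b_{k-1}^2)\,v_k^2\;\le\;\frac n2\cdot$$
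For $q=\sum v_kp_{k-1}$, the probability density $q^2w$ has mean $z_n$ and variance $b_n^2v_n^2$. The second derivative of $\sin x/x$ is at most $1/3$, so that Taylor's formula gives
$$\int_\rl q^2\,w_a\;\le\;\frac{\sin(az_n)}{az_n}+\frac{a^2n}{12}\cdot$$
For $a=\pi/(z_n-1)$, the right-hand side is equivalent to $(\pi^2/12-1)/n$, which is negative. Hence $z_n-1\le\pi/a_n\le z_{n+1}$ for all large $n$. It follows that $\pi/a_n=n+O(n^{1/3})$, and it remains to expand $t_n=2\cosh a_n$. \qed

\section{Proof of part {\rm (c)}}

Hartman \cite{H1} and Levin \cite{Le} proved that a linear differential equation is disconjugate if its characteristic roots are real and remain separated by constants. We rely on a discrete counterpart of this principle; see \cite{H2} for disconjugate difference equations. We include a direct proof of the statement that we need.

\begin{Lemm}\label{band}
Let $d\ge 1$ and $0<\beta_0<\dots<\beta_d$. Let $R_1,\dots,R_m$ be real polynomials of degree at most $d$ such that $(-1)^kR_i(-\beta_k)>0$ for all $i$ and $k$. Let $T$ be the $m\times(m+d)$ matrix whose $(i,l)$ entry is the coefficient of $z^l$ in $z^iR_i(z)$. Then all minors of $T$ are non-negative, and those of order $m$ are positive.
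\end{Lemm}

\begin{proof}
Each $R_i$ has $d$ zeros in $(-\beta_d,-\beta_0)$ and is positive at $-\beta_0$. Its $d+1$ coefficients are thus positive, which is the case $m=1$.

Let $m\ge2$ and assume the result for fewer rows. Any block of $k<m$ consecutive rows of $T$ has non-negative minors of order $k$, not all zero. Multiply $T$ on the right by the matrix $[\eps^{(i-j)^2}]$, $0<\eps<1$, all of whose minors are positive. By the Cauchy-Binet formula, the minors of the product built on $k<m$ consecutive rows are positive. By Fekete's criterion (Section 2.1 in \cite{P}), so are all its minors of order less than $m$. Letting $\eps\to0$, we see that all minors of $T$ of order less than $m$ are non-negative.

Suppose that some $m\times m$ submatrix is singular. The cofactors of its last column provide a linear relation between its rows, with coefficients $(-1)^i\gamma_i$, where $\gamma_i\ge0$. Moreover $\gamma_m>0$ by the induction hypothesis. The polynomial
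$$N(z)\;=\;\sum_{i=1}^m\gamma_i\,(-z)^iR_i(z)$$
then has at most $d$ non-zero coefficients. On the other hand $(-1)^kN(-\beta_k)>0$ for every $k$, so that $N$ has $d$ negative zeros. This contradicts Descartes' rule of signs.

Hence no minor of order $m$ vanishes. The same is true along the deformation $(1-\theta)R_i+\theta R_1$, $\theta\in[0,1]$, which preserves the hypothesis. At $\theta=1$, factoring $R_1$ writes the matrix as a product of non-negative bidiagonal matrices. The minors of order $m$ are therefore positive.
\end{proof}

Set $P(z)=\prod_j(z+y_j)$ and $\omega=e^{\ii\pi\alpha}$. Since $U_{-k}=-U_k$, the generating function of the $i$-th row of $B_{\alpha,n}(Y)$ is
$$\sum_{j=i}^n\sum_{l=0}^nc_jc_l\,U_{j-l}\,z^{j+l}\;=\sum_{0\le l<i\le j\le n}c_jc_l\,U_{j-l}\,z^{j+l}\;=\;z^iR_i(z),$$
where $R_i$ is a polynomial of degree at most $n-1$. Expanding $(x^jz^l-x^lz^j)/(x-z)$, we recognize in the $R_i$ the coefficients of a Bezoutian:
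\begin{equation}\label{Bez}
\sum_{i=1}^nR_i(z)\,x^{i-1}\;=\;\frac{P(\omega x)P(\bar\omega z)-P(\bar\omega x)P(\omega z)}{(\omega-\bar\omega)(x-z)}\cdot
\end{equation}

Fix $\delta\in(0,\pi(1-n\alpha))$. As $\beta$ runs over $(0,\infty)$, the argument of $P(-\bar\omega\beta)$ increases from $0$ to $n\pi(1-\alpha)>(n-1)\pi+\delta$. So there exist $0<\beta_0<\dots<\beta_{n-1}$ and positive numbers $\kappa_k$ such that
$$P(-\bar\omega\beta_k)\;=\;(-1)^k\kappa_k\,e^{\ii\delta}.$$
For real $x$, consider
$$G(x)\;=\;\Im\big(e^{\ii\delta}P(\omega x)\big)\;=\;\sum_{j=0}^nc_j\sin(\delta+j\pi\alpha)\,x^j.$$
This polynomial has a positive leading coefficient, and its zeros are $-\beta_0,\dots,-\beta_{n-1}$. Hence the $n$ coefficients of $G(x)/(x+\beta_k)$ are positive. At $z=-\beta_k$, formula (\ref{Bez}) becomes
$$\sum_{i=1}^nR_i(-\beta_k)\,x^{i-1}\;=\;\frac{(-1)^k\kappa_k}{\sin(\pi\alpha)}\;\frac{G(x)}{x+\beta_k}\cdot$$
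Thus $(-1)^kR_i(-\beta_k)>0$ for all $i$ and $k$, and Lemma \ref{band} proves the assertion on $B_{\alpha,n}(Y)$.

We turn to the Schur expansion, which is a variant of Lascoux's factorization \cite{L}. By continuity, we may derive it for distinct $y_j$. On the span of $z,\dots,z^n$, consider the linear map
$$\mathcal WQ(z)\;=\;\frac{Q(\omega z)P(\bar\omega z)-Q(\bar\omega z)P(\omega z)}{\omega-\bar\omega}\cdot$$
The polynomials $\sum_{j\ge i}c_jz^j$, $1\le i\le n$, form a basis with determinant $c_1\cdots c_n$, and their images are $z^iR_i(z)$. The polynomials $zP(z)/(z+y_j)$ form a basis with determinant $V_Y$, and their images are
$$z\,y_j\,K_t(z,y_j)\prod_{l=1}^n(z^2+tzy_l+y_l^2).$$
Evaluate both families of images at $x_1,\dots,x_n$ and compare the determinants. Since $c_0=y_1\cdots y_n$, the Cauchy-Binet formula gives
$$Z_n(X,Y)\;=\;\frac{\det[x_l^{i-1}R_i(x_l)]}{c_0\cdots c_n\,V_X}\;=\;\frac{1}{c_0\cdots c_n}\sum_{1\le k_1<\dots<k_n\le2n-1}B_{k_1,\dots,k_n}\;s_{(k_n-n,\dots,k_1-1)}(X),$$
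where $B_{k_1,\dots,k_n}$ is the minor of $B_{\alpha,n}(Y)$ on the columns $k_1,\dots,k_n$. We have shown that these minors are positive. \qed

\begin{Rq}
The matrix in Conjecture 3 of \cite{S1} is $B_{\alpha,n}(1,\dots,1)$, and the coefficients in Conjecture 2 are its maximal minors up to a positive factor. The value $\alpha=0$, also allowed there, is immediate: (\ref{Bez}) gives $R_i=n\binom{n-1}{i-1}(1+z)^{n-1}$, and the matrix is a product of bidiagonal matrices with positive entries on both diagonals.
\end{Rq}

\section{Open questions}

We have not proved Conjecture 1 of \cite{S1}. It asks whether, for $|\rho|=1$ and $|\arg\rho|<\pi/n$, all the coefficients of the polynomial $\eta\mapsto S_n$ in (\ref{IK}) are positive. Our arguments apply to determinants, and we know no useful determinantal expression for a single coefficient.

Part (c) holds for each positive $Y$. One may ask whether the expansion of $Z_n(X,Y)$ in the products $s_\lambda(X)s_\nu(Y)$ has non-negative coefficients for $\alpha<1/n$. It would also be interesting to know whether the order of total positivity of every positive power of $K_t$, $t>2$, is decided on the diagonal. The area argument of Proposition \ref{key} is specific to the first power.

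\section{Proof of the corollary}

For $t\ge2$, assertion (a) is Part (a) of the theorem. Let $t=2\cos(\pi\alpha)$ with $\alpha\in(0,1)$. The condition is necessary by (\ref{nec}). It is sufficient by \cite{S1} when $1/\alpha$ is an integer, and by Part (c), applied at each order $2\le m\le n$, when $\alpha<1/n$.

By Part (a) and Kwong's result for $t\le2$, we have $K_t\in\PD_n$ if and only if $t\le t_n$. To prove assertion (b), we may suppose $A={\rm diag}(x_1,\dots,x_n)$. The solution to (\ref{Lyap}) is the Schur product $[K_t(x_i,x_j)]\circ B$. Schur's product theorem, and the choice of the all-ones matrix for $B$, show that (i) is equivalent to $K_t\in\PD_n$.

The equivalence with (ii) is the standard argument on Schur multipliers; see Chapters 1, 2 and 5 in \cite{Bh}. The matrix $C=[(2+t)x_ix_jK_t(x_i,x_j)]$ has unit diagonal, and
$$(2+t)\,AXA\;=\;C\circ(A^2X+tAXA+XA^2).$$
Thus (ii) says that $B\mapsto C\circ B$ is a contraction for every unitarily invariant norm. This is the case when $C$ is positive semidefinite, because the map is then positive, unital and trace preserving. Conversely, a unital contraction for the operator norm is a positive map. Applying it to the all-ones matrix shows that $C$ is positive semidefinite. \qed

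\end{document}
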